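# Distributive laws between Lie and Com: a proof from two identities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bremner and Dotsenko used computer algebra to classify the inhomogeneous distributive laws between the operads Lie and Com: they are the trivial law and the Livernet–Loday family. We give a short proof by hand. All the constraints come from two identities of degree four, and existence follows from a dimension count. The proof also rules out a parameter that the original computation did not include.

## 1. The theorem

Let $\Bbbk$ be a field of characteristic zero. Operads are symmetric and $\Bbbk$-linear, and vanish in arity $0$.

Suppose that an operad $\mathcal O$ contains $\mathrm{Lie}$ and that its quotient by the ideal generated by the bracket is $\mathrm{Com}$. Let $\pi\colon\mathcal O\to\mathrm{Com}$ be the quotient map. An equivariant splitting of $\pi$ is a choice of symmetric operations $m_k\in\mathcal O(k)$ with $\pi(m_k)=x_1\cdots x_k$ and $m_1=\mathrm{id}$. Splittings exist by averaging. Each defines a map
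$$
\eta\colon \mathrm{Com}\circ\mathrm{Lie}\to\mathcal O,\qquad \ell_1\cdots\ell_k\mapsto m_k(\ell_1,\dots,\ell_k),
$$
where the $\ell_i$ are Lie elements. Following [BD, Definition 3.1], we say that $\mathcal O$ is *obtained from Com and Lie by an inhomogeneous distributive law* if $\eta$ is bijective.

Consider a commutative product $xy$ and a Lie bracket $[x,y]$, and write
$$A(x,y,z)=(xy)z-x(yz).$$
Define the operads $\mathcal T$ and $\mathcal O_q$, for $q\in\Bbbk$, by imposing the further relations
$$
\begin{aligned}
\mathcal T:&\quad A(x,y,z)=0, & [xy,z]&=0;\\
\mathcal O_q:&\quad A(x,y,z)=q[[x,z],y], & [xy,z]&=[x,z]y+x[y,z].
\end{aligned}
$$

**Theorem** ([BD, Theorem 4.5]). *The operads obtained from Com and Lie by an inhomogeneous distributive law are exactly $\mathcal T$ and the $\mathcal O_q$. The operad $\mathcal T$ is not isomorphic to any $\mathcal O_q$, and $\mathcal O_q\cong\mathcal O_{q'}$ if and only if $q'=s^2q$ for some $s\in\Bbbk^\times$.*

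Both directions of our proof work for every splitting. In [BD] the operads also carry a weight grading. We do not need to assume one, and $\mathcal T$ and $\mathcal O_q$ are graded by arity minus one.

### Previous work

The family $\mathcal O_q$ and its relation to associative algebras are due to Livernet and Loday; see Markl and Remm [MR]. The existence half of the theorem is known: see [DG] and [D, Proposition 3.1] for $\mathcal O_q$, and [LV, §8.6.4] for $\mathcal T$. Bremner and Markl [BM] classified the homogeneous laws.

The only earlier proof of the full classification known to me is that of [BD]. It first reduces to arity four by a diamond lemma for distributive laws. It then uses Maple to compute a partial Smith form of a $1152\times120$ matrix over $\Bbbk[t_1,t_2,t_3]$, followed by a Gröbner basis of the ideal generated by 56 polynomials. The later treatment of deformations of the Poisson operad in [D, Proposition 3.3] relies on this result.

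Two related computations have been done by hand. In the notation of (3) and (4) below, Abdelwahab, Kaygorodov and Sartayev [AKS, §1.1] derive degree-four consequences of the relations when $b=c=d=0$. Our first identity extends their use of the Jacobi identity. Dotsenko [D, §4] eliminates $b$, for $a=1$ and $d=0$, in the analogous problem without the Jacobi identity.

### What is new

1. Two short calculations (§3) replace the machine computation. The whole proof uses no diamond lemma, Koszul duality or Gröbner bases. The only result we quote is the classical formula $\dim\mathrm{Lie}(n)=(n-1)!$ [LV, §13.2].

2. The general relations have four parameters, whereas [BD] considers three. In [BD, §4.1(c)], the list of expressions skew in $x,z$ omits $[x,z]y$. As a result, the possible term
$$[x,y]z+x[y,z]+2[x,z]y$$
in the associator is missed, although it is skew in $x,z$ and has cyclic sum zero. We prove that its coefficient vanishes, so the theorem is correct as stated.

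## 2. The relations in arity three

In §§2–3, let $\mathcal O$ be obtained by an inhomogeneous distributive law, and write $xy=m_2(x,y)$.

Let $L$ be the free Lie algebra and $F$ the free $\mathcal O$-algebra on $x,y,z$. The map $\eta$ induces a linear isomorphism $\bigoplus_{k\ge1}S^kL\to F$. Let $F_k$ be the image of the symmetric power $S^kL$, so that $F_1=L$. Since the symmetric algebra of $L$ is a domain,
$$
F=F_1\oplus F_2\oplus\cdots,\qquad 0\ne m_k(\ell_1,\dots,\ell_k)\in F_k\quad\text{for nonzero }\ell_i\in L. \tag{1}
$$

Let $K(n)\subset\mathcal O(n)$ be the span of the multilinear operations $m_k(\ell_1,\dots,\ell_k)$ with $k<n$. Each of them contains a bracket, and $\mathcal O(n)=\Bbbk m_n\oplus K(n)$. Hence $K(n)$ is the kernel of $\pi$ in arity $n$. In particular, $K(3)$ contains $[xy,z]$, $A(x,y,z)$ and $(xy)z-m_3(x,y,z)$. The last of these gives
$$
(\ell_1\ell_2)\ell_3\equiv m_3(\ell_1,\ell_2,\ell_3)\pmod{F_1\oplus F_2}\qquad(\ell_i\in L). \tag{2}
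$$

Because $\eta$ is bijective, $K(3)$ has the following basis, sorted by behaviour under $x\leftrightarrow y$:
$$
\begin{aligned}
\text{symmetric:}&\quad [x,z]y+x[y,z],\qquad [[x,z],y]+[[y,z],x];\\
\text{skew:}&\quad [x,z]y-x[y,z],\qquad [x,y]z,\qquad [[x,y],z].
\end{aligned}
$$
The operation $[xy,z]$ is symmetric in $x,y$, so there are unique scalars $a,b$ with
$$
[xy,z]=a\big([x,z]y+x[y,z]\big)+b\big([[x,z],y]+[[y,z],x]\big). \tag{3}
$$

The operation $A(x,y,z)$ is skew in $x,z$. Using the skew basis elements with $y$ and $z$ exchanged, we get unique scalars $c,d,e$ with
$$
A(x,y,z)=c[[x,z],y]+d\big([x,y]z+x[y,z]\big)+e[x,z]y.
$$
Sum this over the cyclic permutations of $x,y,z$. The left side gives zero by commutativity. By the Jacobi identity, the right side gives $(2d-e)([x,y]z+[y,z]x+[z,x]y)$. Thus $e=2d$, and
$$
A(x,y,z)=c[[x,z],y]+d\big([x,y]z+x[y,z]+2[x,z]y\big). \tag{4}
$$
Relations (3) and (4) hold in the operad, so they hold for arbitrary elements of $F$.

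## 3. The two identities

### The Jacobi identity applied to a square

For every inner derivation $D=[w,-]$ of the Lie algebra $F$, relation (3) reads
$$
D(fg)=a(Df\cdot g+f\cdot Dg)+b\big([Df,g]+[Dg,f]\big). \tag{5}
$$
Take $D=[y,-]$ and $E=[z,-]$. By the Jacobi identity, $C=DE-ED$ is the inner derivation $[[y,z],-]$. We compute $C(x^2)$ in two ways.

By (5), $\tfrac12E(x^2)=a\,x\cdot Ex+b[Ex,x]$. Apply $D$, using (5) on the first term and the derivation property on the second:
$$
\tfrac12DE(x^2)=a^2(Dx\cdot Ex+x\cdot DEx)+b(a+1)[DEx,x]+b(a-1)[Dx,Ex].
$$
Exchange $D$ and $E$ and subtract:
$$
\tfrac12C(x^2)=a^2\,x\cdot Cx+b(a+1)[Cx,x]+2b(a-1)[Dx,Ex].
$$
On the other hand, (5) applied to $C$ gives $\tfrac12C(x^2)=a\,x\cdot Cx+b[Cx,x]$. Therefore
$$
a(a-1)\,x\cdot Cx+ab\,[Cx,x]+2b(a-1)[Dx,Ex]=0. \tag{6}
$$

The elements $[Cx,x]=[[[y,z],x],x]$ and $[Dx,Ex]=[[y,x],[z,x]]$ of $L$ are nonzero: expanded as commutators, they contain the words $yzxx$ and $yxzx$, respectively, with coefficient $1$. In particular $Cx\neq0$.

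By (1), the $F_2$-component of (6) gives $a(a-1)=0$. What remains of (6) is $b[Cx,x]=0$ if $a=1$, and $-2b[Dx,Ex]=0$ if $a=0$. Hence
$$
a\in\{0,1\},\qquad b=0.
$$

### The Jordan associator

Every commutative product satisfies
$$
A(x,y,x^2)=A(x,x,xy)-x\,A(x,x,y), \tag{7}
$$
since both sides equal $x^2(xy)-x(x^2y)$.

Put $u=[x,y]$ and $v=[x,u]$, which are nonzero elements of $L$. As $b=0$, relation (5) gives
$$
[x,xw]=a\,x[x,w],\qquad [x,x^2]=0,\qquad [y,x^2]=-2a\,xu.
$$
Using these equalities and $a^2=a$, we evaluate the three terms of (7) by (4):
$$
\begin{aligned}
A(x,y,x^2)&=d\,x^2u-2ad\,x(xu),\\
A(x,x,xy)&=3ad\,x(xu)-ac\,xv,\\
x\,A(x,x,y)&=3d\,x(xu)-c\,xv.
\end{aligned}
$$
So (7) becomes
$$
d\big(x^2u+(3-5a)\,x(xu)\big)=c(1-a)\,xv. \tag{8}
$$
By (2), the $F_3$-component of (8) is $d(4-5a)\,m_3(x,x,u)=0$. Since $a\in\{0,1\}$, (1) forces $d=0$. Then (8) gives $c(1-a)=0$, because $xv\ne0$.

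We have proved that
$$
(a,b,c,d)=(0,0,0,0)\quad\text{or}\quad(a,b,c,d)=(1,0,q,0)\ \text{ for some }q\in\Bbbk. \tag{9}
$$
That is, $\mathcal O$ satisfies the relations of $\mathcal T$ or of some $\mathcal O_q$.

## 4. Existence

First note that
$$
\dim(\mathrm{Com}\circ\mathrm{Lie})(n)=\sum_{\Pi}\ \prod_{B\in\Pi}(|B|-1)!=n!. \tag{10}
$$
Here $\Pi$ runs over the set partitions of $\{1,\dots,n\}$, and the sum counts permutations by their cycles.

Let $\mathcal P$ be $\mathcal T$ or $\mathcal O_q$. Its presentation gives a morphism $\mathrm{Lie}\to\mathcal P$ and shows that its quotient by the bracket is $\mathrm{Com}$. Choose any splitting $(m_k)$ and form $\eta$. We show that $\eta$ is surjective and that $\dim\mathcal P(n)\ge n!$. By (10), $\eta$ is then bijective, and in particular its restriction $\mathrm{Lie}\to\mathcal P$ is injective.

**Surjectivity.** We show that every monomial lies in the image of $\eta$, by induction on its number $r$ of product signs. The case $r=0$ is clear.

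The relation for $[xy,z]$ moves products outside brackets without changing their number. So a monomial with $r$ product signs is a linear combination of terms $p(\ell_0,\dots,\ell_r)$, where $p$ is a parenthesized product and the $\ell_i$ are Lie monomials. The operation $p-m_{r+1}$ vanishes in $\mathrm{Com}$. It is therefore a combination of monomials of arity $r+1$ that contain a bracket, and these have fewer than $r$ product signs. By induction, $p(\ell_0,\dots,\ell_r)$ lies in the image of $\eta$.

**The lower bound for $\mathcal T$.** Let $L_n$ be the free Lie algebra on $x_1,\dots,x_n$. Give $\bigoplus_{k\ge1}S^kL_n$ its usual product, and extend the bracket of $L_n$ by making $S^kL_n$ central for $k\ge2$. This is a multigraded $\mathcal T$-algebra generated by the $x_i$. Its multilinear part is a quotient of $\mathcal T(n)$ and has dimension $n!$ by (10).

**The lower bound for $\mathcal O_q$.** We use the polarization of Livernet–Loday and Markl–Remm [MR]. For an associative product $*$ and $s\in\Bbbk^\times$, put
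$$
xy=\tfrac12(x*y+y*x),\qquad [x,y]=\tfrac1{2s}(x*y-y*x).
$$
This bracket is a Lie bracket. It acts by derivations of $*$, and hence of the product $xy$. Moreover,
$$
4A(x,y,z)=y*x*z+z*x*y-x*z*y-y*z*x=-4s^2[[x,z],y].
$$
We obtain a morphism from $\mathcal O_{-s^2}$ to the associative operad. It is surjective because $x*y=xy+s[x,y]$. Thus $\dim\mathcal O_q(n)\ge n!$ for the infinitely many values $q=-s^2$.

For fixed $n$, the space $\mathcal O_q(n)$ is the quotient of a fixed space $\Bbbk^N$ by the row space of a matrix whose entries are polynomials in $q$. The inequality $\dim\mathcal O_q(n)\ge n!$ says that all minors of size $N-n!+1$ vanish at $q$. These minors are polynomials with infinitely many roots, so they vanish identically. The inequality therefore holds for every $q\in\Bbbk$, including $q=0$.

Hence $\mathcal T$ and all the $\mathcal O_q$ are obtained by inhomogeneous distributive laws, and have dimension $n!$ in arity $n$.

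## 5. End of the proof

**There are no other operads.** Let $\mathcal O$ be as in §2. By (9), there is a morphism $\varphi\colon\mathcal P\to\mathcal O$ preserving product and bracket, where $\mathcal P$ is $\mathcal T$ or some $\mathcal O_q$.

It is surjective, by induction on the arity $n$. Indeed, if its image contains $m_k$ for all $k<n$, then it contains the hyperplane $K(n)$ of $\mathcal O(n)$. It also contains an $n$-fold product, which is not killed by $\pi$ and so lies outside $K(n)$. Since $\dim\mathcal P(n)=n!=\dim\mathcal O(n)$, the morphism $\varphi$ is an isomorphism.

**Isomorphism classes.** Here we argue as in [BD]. In each of our operads, the product spans the symmetric binary operations and the bracket spans the skew ones. An isomorphism must therefore rescale them by some $\alpha,\beta\in\Bbbk^\times$. Rescaling the generators leaves the uniquely determined coefficient $a$ in (3) unchanged, and multiplies the coefficient $c$ in (4) by $(\alpha/\beta)^2$.

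Since $a=0$ for $\mathcal T$ and $(a,c)=(1,q)$ for $\mathcal O_q$, we conclude that $\mathcal T\not\cong\mathcal O_q$, and that $\mathcal O_q\cong\mathcal O_{q'}$ implies $q'\in q(\Bbbk^\times)^2$. Conversely, multiplying the product by $s\in\Bbbk^\times$ turns the presentation of $\mathcal O_q$ into that of $\mathcal O_{s^2q}$. This proves the theorem. $\qquad\blacksquare$
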